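# When Do Second-Order Universal Source-Channel Codes Exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood, Viswanathan and Du defined second-order universality for lossy joint source-channel codes and established it, using common randomness, for two classes of channels. We give necessary and sufficient conditions for it on finite channel alphabets, assuming that each channel has a single dispersion.

For nonstationary channels there is a dichotomy. If the channels in the class share a capacity-achieving input and the resulting posterior, then one deterministic code of each rate has asymptotically optimal excess-distortion probability on all nondegenerate channel sequences at once. Otherwise every channel-blind family loses a number of source symbols linear in the blocklength $n$, and we find the exact minimax coefficient.

For stationary channels of positive dispersion, uniform second-order universality holds exactly when $o(1/\delta)$ input distributions suffice to come within $\delta$ of capacity at each capacity level. Over all such channels with $A$ inputs and at least $A$ outputs, the minimax penalty has order $n^{(A-1)/(A+1)}$. This class therefore admits second-order universal codes for binary inputs and for no larger input alphabet.

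## I. Introduction

A joint source-channel code is usually fixed before the channel that will carry it is known. In a packet network, for example, the application chooses the code and the network later determines how reliably each packet travels. A designer needs to know when this ignorance costs something.

Mahmood, Viswanathan and Du [1] made the question precise. They consider a family of codes $U_{n,k}$, one for each channel blocklength $n$ and source blocklength $k$, none of which depends on the channel. The family is *second-order universal* if, on each channel in a class, it supports a source blocklength within $o(\sqrt n)$ of the best possible for that channel. They construct such families for nonstationary block erasure channels and for stationary Gaussian channels.

Their work leaves three questions open. Which other classes have this property? Is common randomness necessary? Can the convergence be uniform over the class? We answer these questions for finite channel alphabets and for the general sources of [1].

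For nonstationary channels, the erasure example turns out to display the only possible mechanism: the channels must agree on an optimal input and on the posterior. Even first-order universality requires this. When it holds, common randomness is unnecessary and a single code is asymptotically optimal for all channel sequences simultaneously.

For stationary channels, the decoder can learn the channel and the obstacle lies at the encoder. We show that a code can be near-optimal only on channels for which one particular input distribution, determined by the code, is near-optimal. Universality then becomes a covering problem for input distributions.

### A. Related Work and Contributions

The dispersion of joint source-channel coding over a known stationary channel was found in [4], [5]. Nonstationary block erasure channels are treated in [1], and more sharply for Gaussian sources in [2]. Second-order channel coding with finitely many states known at both terminals is studied in [13]. Lemma 6 below gives a converse that is uniform over all nondegenerate sequences from a compact class. Its division of codewords into two cases follows the pattern of the stationary converse in [16].

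Channel-independent decoding of constant-composition source-channel codes goes back to Csiszár [6]. Hayashi [7] obtained universal second-order rates for a prescribed input distribution. Our stationary codes use these ideas, and the new issue is which input distributions a blind family must contain. Shulman and Feder [14] bounded the first-order loss of a fixed uniform input. The net in Lemma 5 is of the kind used in divergence covering [15].

An unknown nonstationary channel is an arbitrarily varying channel. Random codes for it are governed by the averaged channel [8], whose capacity can be approached adaptively with feedback [11]. Deterministic codes can fail completely [9], and their worst-case dispersion is studied in [10]. Langberg and Sabag [12] compare rateless codes with state-aware codes at first order. The first-order ingredients of Theorem 1 come from this classical theory.

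Our contributions are the characterizations in Corollary 1 and Theorem 3, the deterministic codes of Theorem 2, and the exact order of the penalty in Theorem 4. The derandomization applies McDiarmid's inequality [18] to a random codebook, as has been done for channel resolvability [17]. The stationary converse uses Rado's centerpoint theorem [19].

Section II gives the definitions. Sections III and IV treat nonstationary and stationary channels, and Section V concludes. The proofs are in Appendices A–F.

## II. Preliminaries

### A. Notation, Regularity Assumptions and Basic Definitions

Logarithms are natural, and $Q$ is the standard Gaussian tail function. The letters $K$ and $c$ denote positive constants that may change from line to line. These constants, and those implicit in $O(\cdot)$ and $o(\cdot)$, may depend on the source, the alphabets, the channel class and parameters declared fixed. They never depend on $n$, $k$, the code or the channel.

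**The source.** The source $S^k$ is i.i.d. $P_S$ on a standard Borel space. The distortion is $\mathsf d_k(s^k,z^k)=\frac1k\sum_i\mathsf d(s_i,z_i)$ with $\mathsf d\ge0$, and the target level is $d$. We adopt the assumptions of [1], [3]:

- The rate-distortion function is attained by a unique test channel, with output law $P_Z^*$.
- $d_{\min}<d<d_{\max}$, so that $R:=R_d(P_S)\in(0,\infty)$.
- $\mathbb E\min_{z\in E}\mathsf d(S,z)<\infty$ for some finite set $E$.
- $\mathbb E\,\mathsf d(S,Z)^9<\infty$ for independent $S\sim P_S$ and $Z\sim P_Z^*$.

With $\lambda^*=-\partial_dR_d(P_S)$, put
$$\jmath_d(s)=-\log\mathbb E_{P_Z^*}e^{\lambda^*(d-\mathsf d(s,Z))},\qquad J_k=\sum_{i=1}^k\jmath_d(S_i).$$
The summands are bounded below by $-\lambda^*d$. They have mean $R$, variance $V_d\ge0$ and a finite third moment [3], [4].

We use two further facts from [3]. First, $\mathbb E\,e^{\jmath_d(S)+\lambda^*(d-\mathsf d(S,z))}\le1$ for all $z$, and hence
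$$\mathbb E\big[e^{J_k}\mathbf 1\{\mathsf d_k(S^k,z^k)\le d\}\big]\le1\quad\text{for all }z^k.\tag{1}$$
Second, let $\rho(s^k)$ be the $(P_Z^*)^{\otimes k}$-probability of $\{z^k:\mathsf d_k(s^k,z^k)\le d\}$. By [3, Lemma 2], for large $k$,
$$\mathbb P\big[\log(1/\rho(S^k))>J_k+K\log k\big]\le K/\sqrt k.\tag{2}$$

**The channels.** The alphabets $\mathcal X,\mathcal Y$ are finite, and $A=|\mathcal X|$. For an input law $P$ and a channel $W$, let $I(P,W)$ be the mutual information and $C(W)$ the capacity. Define
$$\ell(P,W)=C(W)-I(P,W),\qquad V(P,W)=\mathbb E\operatorname{Var}\Big[\log\frac{W(Y|X)}{PW(Y)}\,\Big|\,X\Big].$$
Both functions are jointly continuous, and $\ell$ is convex in $P$. The information density $\log(W/PW)$ has moments of each order bounded uniformly in $(P,W)$.

Call $P$ *optimal* for $W$ if $\ell(P,W)=0$. All optimal inputs induce the same output law $q_W$. Moreover $D(W(\cdot|x)\|q_W)\le C(W)$, with equality on the support of any optimal input [21]. Therefore
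$$\ell(P,W)\ge D(PW\|q_W),\tag{3}$$
with equality if $P$ is supported within the support of an optimal input.

**Definition 1.** A class $\mathcal W$ of channels is *regular* if it is compact and, for each $W\in\mathcal W$, all optimal inputs give the same value $V(W)$ of $V(P,W)$.

This holds, in particular, for a compact class with unique optimal inputs. By compactness, $V(W)$ is continuous on a regular class, and
$$\omega(\delta):=\sup\{|V(P,W)-V(W)|:W\in\mathcal W,\ \ell(P,W)\le\delta\}\to0\quad\text{as }\delta\to0.$$

A sequence $\mathbf W=(W_1,\dots,W_n)$ is identified with its product channel, and $W^n$ denotes a constant sequence. Put $a=\sum_iC(W_i)$ and, for a regular class, $v=\sum_iV(W_i)$. Define
$$\sigma^2=v+\frac{aV_d}R,\qquad\Phi_k(a,v)=Q\Big(\frac{a-kR}\sigma\Big),\qquad\kappa_\epsilon=\frac{a-\sigma Q^{-1}(\epsilon)}R.\tag{4}$$
For $\tau>0$, let $\mathcal W_n(\tau)$ be the set of $\mathbf W\in\mathcal W^n$ with $a\ge\tau n$ and $\sigma^2\ge\tau n$. An infinite sequence is *nondegenerate* if, for some $\tau>0$, all its sufficiently long prefixes lie in $\mathcal W_n(\tau)$. For block erasure channels, this is the nondegeneracy condition of [1].

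### B. Channel-Blind Families and Their Penalty

An $(n,k)$ code $U$ consists of an encoder $\mathcal S^k\to\mathcal X^n$ and a decoder $\mathcal Y^n\to\mathcal Z^k$. Unless it is called *deterministic*, it may use common randomness independent of the source. Let $P_e(U,\mathbf W)$ be the probability that the distortion exceeds $d$, and let $P_e^*(k,\mathbf W)$ be its infimum over all $(n,k)$ codes.

A *family* $\mathcal U=\{U_{n,k}\}$ may depend on the source, on $d$ and on the class. It may not depend on the channel or on $\epsilon$. For $\epsilon\in(0,1)$, define
$$k^*(\epsilon|\mathbf W)=\sup\{k:\text{some }(n,k)\text{ code has }P_e\le\epsilon\},\qquad k^*_{\mathcal U}(\epsilon|\mathbf W)=\sup\{k:P_e(U_{n,k},\mathbf W)\le\epsilon\},$$
with $\sup\varnothing=0$. The *penalty* of the family is
$$\Delta_{\mathcal U}(\epsilon|\mathbf W)=k^*(\epsilon|\mathbf W)-k^*_{\mathcal U}(\epsilon|\mathbf W).$$

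**Definition 2** ([1])**.** A family is *second-order universal* over a set of channel sequences if $\Delta_{\mathcal U}=o(\sqrt n)$ for each $\epsilon$ and each sequence. It is *strongly* second-order universal if, for each $\epsilon$, this holds uniformly over the set.

## III. Results on Nonstationary Channels

### A. The First-Order Penalty

For a finitely supported distribution $\pi$ on $\mathcal W$, let $W_\pi=\sum_W\pi(W)W$, and define
$$g(\pi)=\sum_W\pi(W)C(W)-C(W_\pi),\qquad G(\mathcal W)=\sup_\pi g(\pi).$$

**Definition 3.** A class $\mathcal W$ is *aligned* if some input $P$ is optimal for every $W\in\mathcal W$, and there is a function $L$ such that
$$W(y|x)=q_W(y)L(x,y)\quad\text{for all }W\in\mathcal W,\ x\in\operatorname{supp}P,\ y\in\mathcal Y.\tag{5}$$

Condition (5) says that the posterior of the input given the output does not depend on $W$.

**Theorem 1.** *Let $\mathcal W$ be any class.*

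*(a) Fix a family $\mathcal U$ and a finitely supported $\pi$. For almost every sequence drawn i.i.d. from $\pi$, and for every $\epsilon$,*
$$\liminf_{n\to\infty}\frac1n\Delta_{\mathcal U}(\epsilon|W_1,\dots,W_n)\ge\frac{g(\pi)}R.$$

*(b) Some family satisfies $\sup_{\mathbf W\in\mathcal W^n}\Delta_{\mathcal U}(\epsilon|\mathbf W)\le nG(\mathcal W)/R+o(n)$ for every $\epsilon$.*

*(c) $G(\mathcal W)=0$ if and only if $\mathcal W$ is aligned.*

*Proof:* See Appendix B.

### B. One Deterministic Code for All Channel Sequences

**Theorem 2.** *Let $\mathcal W$ be regular and aligned. There is a deterministic family with the following property. For all fixed $\tau,\beta>0$, uniformly over $\mathbf W\in\mathcal W_n(\tau)$ and $\beta n\le k\le n/\beta$,*
$$\Phi_k(a,v)-o(1)\le P_e^*(k,\mathbf W)\le P_e(U_{n,k},\mathbf W)\le\Phi_k(a,v)+O\Big(\frac{\log n}{\sqrt n}\Big).\tag{6}$$
*The family is strongly second-order universal over $\mathcal W_n(\tau)$ for every $\tau>0$.*

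*Proof:* See Appendix C.

**Corollary 1.** *Let $\mathcal W$ be regular. Suppose that $V_d>0$ or that $V(W)>0$ for some $W\in\mathcal W$. The following are equivalent.*

1. *For some $\epsilon$, some family has penalty $o(n)$ on every nondegenerate sequence.*
2. *Some deterministic family is strongly second-order universal over every $\mathcal W_n(\tau)$.*
3. *$\mathcal W$ is aligned.*
4. *Capacity is an affine function on the convex hull of $\mathcal W$.*

*Proof:* Statement 4 means $G(\mathcal W)=0$, so it is equivalent to statement 3 by Theorem 1(c). Theorem 2 shows that 3 implies 2, and 2 clearly implies 1.

If statement 4 fails, choose $\pi$ with $g(\pi)>0$. When $V_d=0$, perturb $\pi$ slightly so that it charges a channel of positive dispersion. Almost every i.i.d. sequence from $\pi$ is then nondegenerate, and Theorem 1(a) contradicts statement 1. ∎

### C. Discussion

Block erasure channels with erasure probabilities in $[0,1]$ form a regular aligned class. Here $P$ is uniform, $L(x,y)=1$ when $y$ is the erasure symbol, and $L(x,y)=A\,\mathbf 1\{x=y\}$ otherwise. Theorem 2 therefore removes the common randomness from the erasure result of [1] and makes it uniform. Inequality (6) is also a statement about each individual code: with $k$ fixed, the same code is asymptotically optimal on every sequence.

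More generally, a class is aligned if the receiver observes a random state that selects among fixed channels with a common optimal input, and only the law of the state is unknown.

In contrast, no class containing two distinct binary symmetric channels is aligned. For crossover probabilities in $[0,1/2]$, concavity of the binary entropy $h$ gives
$$G=\max_{0\le p\le1/2}\,[h(p)-2p\log2]=\log(5/4).$$

## IV. Results on Stationary Channels

### A. Each Code Serves One Input Distribution

Until Section IV-C, $\mathcal W$ is a regular class on which $C(W)>0$ and $V(W)>0$. Write $\Phi_k(W)=\Phi_k(nC(W),nV(W))$, and put
$$\xi_n=\omega(n^{-2/5})+n^{-1/5},$$
which tends to zero.

**Proposition 1.** *One can associate a deterministic code $U^P_{n,k}$ with each input law $P$, and an input law $P_U$ with each $(n,k)$ code $U$, in a way that does not depend on the class. For fixed $B$, large $n$, and all $W\in\mathcal W$ with $|nC(W)-kR|\le B\sqrt n$, they satisfy*
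$$P_e(U^P_{n,k},W^n)\le\Phi_k(W)+K\sqrt n\,\ell(P,W)+K\xi_n\quad\text{if }\ell(P,W)\le n^{-1/2},\tag{7}$$
$$P_e(U,W^n)\ge\Phi_k(W)+c\min\{1,\sqrt n\,\ell(P_U,W)\}-K\xi_n.\tag{8}$$
*Moreover, for fixed $\epsilon$ and uniformly over $\mathcal W$,*
$$k^*(\epsilon|W^n)=\kappa_\epsilon+O(\sqrt n\,\xi_n).\tag{9}$$

*Proof:* See Appendix D.

The code in (8) is arbitrary. Its codewords may have many compositions, chosen according to the source and the common randomness.

### B. The Covering Criterion

**Definition 4.** Let $N(\delta)$ be the least integer with the following property. For every $\theta$, there is a list of at most $N(\delta)$ input laws such that each $W\in\mathcal W$ with $|C(W)-\theta|\le\delta$ has $\ell(P,W)\le\delta$ for some $P$ in the list.

**Theorem 3.** *The following are equivalent.*

1. *For some family and some $\epsilon$, $\sup_{W\in\mathcal W}\Delta_{\mathcal U}(\epsilon|W^n)=o(\sqrt n)$.*
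2. *Some deterministic family is strongly second-order universal over the stationary channels from $\mathcal W$.*
3. *$\delta N(\delta)\to0$ as $\delta\to0$.*

*Proof:* See Appendix E.

For example, a class with a common optimal input has $N(\delta)=1$. No condition on the posterior is needed.

### C. The Class of All Discrete Memoryless Channels

Let $\mathcal D_\tau$ consist of all channels $W$ with $C(W)\ge\tau$ and with $V(P,W)\ge\tau$ for every optimal $P$. This class need not be regular.

**Theorem 4.** *Let $2\le A\le|\mathcal Y|$ and $\alpha=(A-1)/(A+1)$.*

*(a) There is a deterministic family such that $\sup_{W\in\mathcal D_\tau}\Delta_{\mathcal U}(\epsilon|W^n)=O(n^\alpha)$ for every $\tau$ and $\epsilon$.*

*(b) For every $\epsilon$ there are $\eta,\tau>0$ such that every family satisfies*
$$\sup_{W\in\mathcal D_\tau}\Delta_{\mathcal U}(\epsilon|W^n)\ge\eta n^\alpha\quad\text{for all large }n.$$
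*Furthermore, for every family, some fixed $W\in\mathcal D_\tau$ has $\Delta_{\mathcal U}(\epsilon|W^n)\ge\eta n^\alpha$ for infinitely many $n$.*

*Hence a second-order universal family over all stationary channels of positive dispersion exists if and only if $A=2$.*

*Proof:* See Appendix F.

**Remark 1.** In Definition 2, the operating point $k$ is selected with knowledge of the channel. Theorems 3 and 4 measure exactly how much this selection can accomplish. Neighboring values of $k$ can use different input laws. A list of $T$ laws costs about $T$ source symbols to cycle through, and about $nT^{-2/(A-1)}$ symbols through its imprecision. Balancing the two costs gives $n^\alpha$. The positive results use this freedom, and the converses hold in spite of it.

## V. Conclusion and Future Directions

For nonstationary channels from a regular class, universality is equivalent to alignment. An aligned class needs neither common randomness nor a different code for each channel, while any other class incurs a linear penalty. For stationary channels, strong second-order universality is equivalent to a covering condition on the optimal inputs.

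The results do not cover continuous channel alphabets, so they do not derandomize the Gaussian construction of [1]. The criteria in Corollary 1 and Theorem 3 assume a single dispersion for each channel, although Theorems 1 and 4 do not. It remains open to remove that assumption, and to characterize sets of channel sequences that lie between the stationary and the unrestricted ones.

## Appendix A: Auxiliary Lemmas

**Lemma 1.** *Let $\Sigma$ be a sum of $n$ independent variables that are independent of the source. Suppose it has mean $a\in[\tau n,Kn]$, variance $v$, and total centered third absolute moment $O(n)$. Suppose also that $\sigma^2\ge\tau n$ in (4). Then, for all $k$ and all real $t$,*
$$\mathbb P[\Sigma\le J_k+t]=\Phi_k(a,v)+O\big((1+|t|)/\sqrt n\big).$$

*Proof:* We may assume $|t|\le\sqrt n$. If $|kR-a|>a/2$, Chebyshev's inequality shows that both sides are within $O(1/n)$ of the same value, $0$ or $1$.

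Otherwise $s^2=v+kV_d$ lies in $[\sigma^2/2,3\sigma^2/2]$. By the Berry–Esseen theorem, the probability is $Q((a-kR-t)/s)+O(n^{-1/2})$. Removing $t$ costs $O(|t|/\sqrt n)$. With $u=(a-kR)/\sigma$, we have $|\sigma/s-1|=O(|u|/\sqrt n)$. Replacing $s$ by $\sigma$ therefore costs $O(u^2e^{-u^2/3}/\sqrt n)$. ∎

The next lemma is a form of the converse in [4].

**Lemma 2.** *Assign an output law $q_x$ on $\mathcal Y^n$ to each $x\in\mathcal X^n$, using at most $T$ distinct laws. Put $\imath=\log(\mathbf W(Y^n|X^n)/q_{X^n}(Y^n))$. For every code and every $t$,*
$$P_e(U,\mathbf W)\ge\mathbb P[\imath\le J_k-t]-Te^{-t}.$$

*Proof:* Condition on the common randomness, and let $\mathsf g$ be the decoder. The probability of success together with $\imath\le J_k-t$ is at most
$$e^{-t}\sum_q\sum_{y}q(y)\,\mathbb E\big[e^{J_k}\mathbf 1\{\mathsf d_k(S^k,\mathsf g(y))\le d\}\big].$$
By (1), this is at most $Te^{-t}$. ∎

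**Lemma 3.** *For large $k$, there is a list $z_1,z_2,\dots$ in $\mathcal Z^k$ such that $M=\inf\{m:\mathsf d_k(S^k,z_m)\le d\}$ satisfies*
$$\mathbb P[\log M>J_k+K\log k]\le K/\sqrt k.$$

*Proof:* Draw the list i.i.d. from $(P_Z^*)^{\otimes k}$. Given $S^k$, the index $M$ has mean $1/\rho(S^k)$. It thus exceeds $\sqrt k/\rho(S^k)$ with probability at most $1/\sqrt k$. Apply (2), and fix a list that is no worse than average. ∎

All our codes send a channel codeword $X_M$ and output $z_{\hat m}$, where $\hat m$ is the decoded index. If $M$ has no codeword, an arbitrary word is sent and an error is counted.

**Lemma 4.** *Let $0\le\Lambda(x,y)\le e^{Kn}$. Let the codewords be i.i.d., with $\mathbb P[\Lambda(X_1,y)\ge s]\le T/s$ for all $s>0$ and all possible outputs $y$. For $t\ge0$, decode to the least $m$ with $\Lambda(X_m,Y^n)\ge me^t$. On any channel,*
$$\mathbb P\big[\Lambda(X_M,Y^n)\ge Me^t,\ \hat m\ne M\big]\le Te^{-t}(1+Kn).$$

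*Proof:* On this event, some $m<M\le e^{Kn}$ passes its test. Given $M$, the codeword $X_m$ is independent of the output. Sum the bound $Te^{-t}/m$ over $m$. ∎

Let $\hat I(x,y)$ denote empirical mutual information. The method of types [21] shows that $\Lambda=e^{n\hat I}$ satisfies the hypothesis with $T=(n+1)^{A|\mathcal Y|+A}$. This holds both for codewords with i.i.d. letters and for codewords uniform on a type class.

**Lemma 5.** *For each integer $b\ge1$, there is a set $\mathcal N_b$ of at most $A(b+1)^{A-1}$ input laws such that $\min_{P\in\mathcal N_b}\ell(P,W)\le8A^3/b^2$ for every channel $W$.*

*Proof:* Let $\mathcal N_b$ contain the laws in which all coordinates but one have the form $(j/b)^2$ with $j$ an integer. Take an optimal input $P^*$. Round down the square root of every coordinate except the largest to a multiple of $1/b$, and give the remaining mass to the largest coordinate.

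The resulting law $P$ is supported within $\operatorname{supp}P^*$. Each rounded coordinate changes by at most $2\sqrt{P^*(x)}/b$. The largest coordinate is at least $1/A$ and changes by at most $2A/b$. Equality in (3) and data processing give
$$\ell(P,W)\le D(P\|P^*)\le\chi^2(P\|P^*)\le4(A+A^3)/b^2.\qquad∎$$

For a law $q$ on $\mathcal Y$, write $\tilde q=(1-1/n)q+1/(n|\mathcal Y|)$.

**Lemma 6.** *(a) For fixed $\epsilon$, $k^*(\epsilon|\mathbf W)\le a/R+o(n)$, uniformly over all channel sequences.*

*(b) If $\mathcal W$ is regular, then $P_e^*(k,\mathbf W)\ge\Phi_k(a,v)-o(1)$, uniformly over all $k$ and all $\mathbf W\in\mathcal W_n(\tau)$.*

*Proof:* (a) Use the single output law $\bigotimes_i\tilde q_{W_i}$ in Lemma 2. Given the input, $\imath$ has mean at most $a+2$ and variance $O(n\log^2n)$. Take $t=\log n$ and apply Chebyshev's inequality.

(b) Put $\gamma=n^{-1/(4A|\mathcal Y|)}$. Partition $\mathcal W$ into $O(n^{1/4})$ cells, within each of which corresponding entries differ by at most $\gamma$. Choose a representative $W^j$ of cell $j$.

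Fix $\mathbf W$ and $x\in\mathcal X^n$. Let $j(i)$ be the cell of $W_i$, and let $n_j$ be the number of positions in cell $j$. Let $P^j$ be the type of $x$ on those positions, and put $r^j=P^jW^j$.

Independently for each $i$, couple $Y_i\sim W_i(\cdot|x_i)$ with $Y_i'\sim W^{j(i)}(\cdot|x_i)$ so that they differ with probability $O(\gamma)$. With $j=j(i)$, define
$$D_i=\log\frac{W^j(Y_i'|x_i)}{r^j(Y_i')},\qquad F_i=\log\frac{W_i(Y_i|x_i)}{\tilde r^j(Y_i)},\qquad H_i=\log\frac{W_i(Y_i|x_i)}{\tilde q_{W_i}(Y_i)}.$$
Each variable is at most $\log(n|\mathcal Y|)$ and at least the logarithm of its numerator. Their fourth moments are therefore $O(\log^4n)$.

Let $\nu$ be a uniformly random position. Given $j(\nu)=j$, the pair $(x_\nu,Y_\nu')$ has law $P^j\times W^j$. Outside an event of probability $O(\sqrt\gamma)$, we thus have
$$Y_\nu=Y_\nu',\qquad P^j(x_\nu)W^j(Y_\nu'|x_\nu)\ge\sqrt\gamma.\tag{10}$$
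When (10) holds, $|F_\nu-D_\nu|=O(\sqrt\gamma)$. The Cauchy–Schwarz inequality then gives $\mathbb E|F_\nu-D_\nu|=O(\gamma^{1/8}\log n)$.

Put $\bar\ell=\frac1n\sum_i\ell(P^{j(i)},W_i)$. Continuity of entropy gives
$$\mathbb ED_\nu=\frac1n\sum_jn_jI(P^j,W^j)=\frac an-\bar\ell+O(\sqrt\gamma).$$

*Case 1: $\bar\ell\ge\gamma^{1/10}$.* Choose $q_x=\bigotimes_i\tilde r^{j(i)}$. For large $n$, the sum $\imath=\sum_iF_i$ has mean at most $a-n\gamma^{1/10}/2$ and variance $O(n\log^2n)$. Hence $\imath\le a-n^{2/3}$ with probability $1-o(1)$.

*Case 2: $\bar\ell<\gamma^{1/10}$.* Choose $q_x=\bigotimes_i\tilde q_{W_i}$, so that $\imath=\sum_iH_i$ has mean at most $a+2$. By (3) and Pinsker's inequality,
$$\mathbb E\|r^{j(\nu)}-q_{W_\nu}\|_1=O(\gamma^{1/20}).$$
Outside an event of probability $O(\gamma^{1/60})$, this norm is at most $\gamma^{1/30}$, we have $r^{j(\nu)}(Y_\nu')\ge\gamma^{1/60}$, and (10) holds. These three facts imply $|H_\nu-D_\nu|=O(\gamma^{1/60})$. By Cauchy–Schwarz, $\mathbb E(H_\nu-D_\nu)^2=o(1)$, so $\sum_i(H_i-D_i)$ has variance $o(n)$.

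Regularity and $\bar\ell\to0$ give
$$\sum_i\operatorname{Var}D_i=\sum_jn_jV(P^j,W^j)=v+o(n).$$
The third moments of the $D_i$ sum to $o(n^{3/2})$. Thus $(\imath-\mathbb E\imath)/\sqrt n$ is within $o(1)$ of $\mathcal N(0,v/n)$ in the Lévy metric. To see that this is uniform, pass to any subsequence on which $v/n$ converges. Use Lyapunov's theorem if the limit is positive, and Chebyshev's inequality if it is zero.

Let $\Gamma\sim\mathcal N(a,v)$ be independent of the source. In both cases we have found $\eta_n\to0$, independent of $x$ and $\mathbf W$, such that
$$\mathbb P[\imath\le s\mid X^n=x]\ge\mathbb P[\Gamma\le s-\eta_n\sqrt n]-\eta_n\quad\text{for all }s.$$
The number of output laws used is $e^{O(n^{1/4}\log n)}$. Apply Lemma 2 with $t=n^{1/3}$, conditioning on the source and the common randomness. Then apply Lemma 1 to $\Gamma$. ∎

## Appendix B: Proof of Theorem 1

**(a)** Averaging $P_e(U_{n,k},\mathbf W)$ over i.i.d. channels gives $P_e(U_{n,k},W_\pi^n)$. Write $C=C(W_\pi)$, fix $\eta>0$, and put $\zeta=\eta/(C+3\eta)$. Consider pairs $(n,k)$ with
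$$kR\ge n(C+3\eta),\tag{11}$$
which is equivalent to $nC\le(1-3\zeta)kR$.

Use Lemma 2 on $W_\pi^n$ with the output law $q_{W_\pi}^{\otimes n}$ and $t=\zeta kR$. The success probability is at most
$$\mathbb P[J_k<(1-\zeta)kR]+\mathbb P[\imath>nC+\zeta kR]+e^{-\zeta kR}.$$
The first term is exponentially small in $k$, because $\jmath_d$ is bounded below. So is the second, by Hoeffding's inequality and $n=O(k)$.

These bounds are summable over all pairs satisfying (11). By Tonelli's theorem, for almost every channel sequence, the success probabilities of the corresponding codes $U_{n,k}$ have a finite sum. Consequently, for every $\epsilon$ and all large $n$,
$$k^*_{\mathcal U}\le n(C+3\eta)/R.$$

A code that knows the sequence can use a capacity-approaching channel code on the positions occupied by each $W\in\operatorname{supp}\pi$. Combining these codes with Lemma 3 and the strong law gives, almost surely,
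$$k^*\ge\frac nR\sum_W\pi(W)C(W)-o(n).$$
Let $\eta\to0$ along a countable sequence.

**(b)** As $k$ increases, let $P_{n,k}$ cycle through $\mathcal N_{\lceil\log n\rceil}$. The period is $o(n)$. The code $U_{n,k}$ has random codewords with i.i.d. letters from $P_{n,k}$. It uses Lemma 4 with $\Lambda=e^{n\hat I}$ and $t$ a sufficiently large multiple of $\log n$.

Let $\bar W=\frac1n\sum_iW_i$. By Chebyshev's inequality, the joint type of input and output is within $o(1)$ of $P_{n,k}\times\bar W$ in probability, uniformly in $\mathbf W$.

Fix $\eta>0$, and suppose $C(\bar W)>3\eta$. Within one period below $n(C(\bar W)-2\eta)/R$, some $k$ has $I(P_{n,k},\bar W)\ge C(\bar W)-\eta$. By Lemmas 3 and 4, that code has error probability $o(1)$. Thus, for large $n$,
$$k^*_{\mathcal U}\ge n(C(\bar W)-3\eta)/R.$$
This bound is trivial if $C(\bar W)\le3\eta$. Finally, $a\le nC(\bar W)+nG(\mathcal W)$, and Lemma 6(a) completes the proof.

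**(c)** Let $X\sim P$ and a random channel $\Theta\sim\pi$ be independent, and let $Y\sim\Theta(\cdot|X)$. Since $I(X;Y|\Theta)=I(X;Y)+I(X;\Theta|Y)$,
$$g(\pi)=\min_P\Big\{\sum_W\pi(W)\ell(P,W)+I(X;\Theta|Y)\Big\}.$$
The expression in braces vanishes exactly when $P$ is optimal for each channel in $\operatorname{supp}\pi$ and these channels have a common posterior. Alignment therefore implies $G=0$.

Conversely, suppose $G=0$. For each finite $\mathcal F\subset\mathcal W$, take $\pi$ uniform on $\mathcal F$. The inputs for which the expression vanishes form a nonempty closed set, and this set shrinks as $\mathcal F$ grows. By compactness, some $P$ belongs to all these sets. This $P$ satisfies Definition 3. ∎

## Appendix C: Proof of Theorem 2

Take $P$ and $L$ from Definition 3. Let $p_m=\mathbb P[M=m]$ for the index of Lemma 3.

**Removing likely indices.** At most $n^4$ indices have $p_m>n^{-4}$. By (1), their total probability is at most
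$$n^4e^{-kR/2}+\mathbb P[J_k<kR/2]=O(1/n).$$
Choose a finite set $\mathcal M$ of the other indices that carries all but $1/n$ of their probability. Then $\mathbb P[M\notin\mathcal M]=O(n^{-1/2})$ and $\sum_{m\in\mathcal M}p_m^2\le n^{-4}$.

**The decoder.** Draw codewords $(X_m)_{m\in\mathcal M}$ independently from $P^{\otimes n}$. Put $\Lambda(x,y)=\prod_iL(x_i,y_i)$, and decode to an index that maximizes $p_m\Lambda(X_m,y)$.

By (5), this rule maximizes $p_m\mathbf W(y|X_m)$ for every $\mathbf W\in\mathcal W^n$. The probability that $M\in\mathcal M$ and is decoded correctly is therefore
$$\Psi(\mathbf W)=\sum_y\max_{m\in\mathcal M}p_m\mathbf W(y|X_m).$$
No other decoding rule achieves more.

**The ensemble average.** Compare with the threshold rule of Lemma 4, using $t=2\log n$. Its hypothesis holds with $T=1$, because $\mathbb E\Lambda(X_1,y)=1$ for every possible output $y$.

For a random transmitted codeword, $\log\Lambda$ is a sum of independent bounded variables, independent of the source. Its $i$th term has conditional mean $C(W_i)$ for every input letter in $\operatorname{supp}P$. Hence the sum has mean $a$ and variance $v$. Lemmas 1, 3 and 4 give
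$$\mathbb E\Psi(\mathbf W)\ge1-\Phi_k(a,v)-O(\log n/\sqrt n).\tag{12}$$

**Simultaneous derandomization.** Fix all codewords except $X_m$. The value of $\Psi(\mathbf W)$ then lies between its value with index $m$ omitted and that value plus $p_m$. McDiarmid's inequality yields
$$\mathbb P\big[\Psi(\mathbf W)<\mathbb E\Psi(\mathbf W)-1/n\big]\le\exp\Big(-\frac{2n^{-2}}{\sum_mp_m^2}\Big)\le e^{-2n^2}.$$

Choose a net in $\mathcal W$ with entrywise accuracy $n^{-2}$ and polynomial size. It generates $e^{O(n\log n)}$ sequences. For large $n$, one codebook therefore satisfies $\Psi\ge\mathbb E\Psi-1/n$ on all of them.

Replacing a sequence by its nearest net sequence changes both $\Psi$ and $\mathbb E\Psi$ by $O(1/n)$. The chosen codebook thus satisfies (12), without the expectation, for every $\mathbf W\in\mathcal W_n(\tau)$. Its construction involves neither $\tau$ nor $\beta$.

Together with Lemma 6(b), this proves (6). On $\mathcal W_n(\tau)$ we have $\sigma=\Theta(\sqrt n)$. Inverting the bounds gives $k^*\le\kappa_\epsilon+o(\sqrt n)$ and $k^*_{\mathcal U}\ge\kappa_\epsilon-O(\log n)$, uniformly. ∎

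## Appendix D: Proof of Proposition 1

For an input word $x$ of type $P$, let
$$\imath_{P,W}=\sum_i\log\frac{W(Y_i|x_i)}{PW(Y_i)}.$$
Its law depends only on $(P,W)$. It has mean $nI(P,W)$, variance $nV(P,W)$, and total centered third absolute moment $O(n)$, uniformly in $(P,W)$.

**Lemma 7.** *There is $t_n=O(\log n)$ such that the following hold for all channels $W$.*

*(a) If $\hat P$ is the type of the word transmitted by a code $U$, then*
$$P_e(U,W^n)\ge\mathbb P[\imath_{\hat P,W}\le J_k-t_n]-1/n.$$

*(b) For each type $P$, there is a deterministic code, independent of $W$, such that for $\beta n\le k\le n/\beta$,*
$$P_e\le\mathbb P[\imath_{P,W}\le J_k+t_n]+O(n^{-1/2}).$$

*Proof:* For (a), use Lemma 2 with $q_x=(PW)^{\otimes n}$ when $x$ has type $P$. There are at most $(n+1)^A$ such laws.

For (b), draw codewords uniformly from the type class of $P$. Use the decoder of Lemma 4 with $\Lambda=e^{n\hat I}$. For each conditional type $\hat W$, let $e(\hat W)$ be the probability of the event in Lemma 4, given the codebook, when the output is uniform among words of conditional type $\hat W$ given $X_M$.

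There are polynomially many conditional types. With $t$ a large multiple of $\log n$, we get $\mathbb E\sum_{\hat W}e(\hat W)\le1/n$. Fix a codebook for which the sum is at most $1/n$.

On any stationary channel, the conditional type is independent of the source. Given that type, the output is uniform as above. Thus
$$P_e\le\mathbb P[n\hat I<\log M+t]+1/n.$$
Data processing gives
$$\imath_{P,W}=n\hat I-nD(\hat W\|W|P)+nD(P\hat W\|PW)\le n\hat I.$$
Lemma 3 finishes the proof. ∎

Part (a) and Chebyshev's inequality show that, uniformly over all channels,
$$k^*(\epsilon|W^n)\le nC(W)/R+O(\sqrt n).\tag{13}$$

**Proof of (7).** Let $U^P_{n,k}$ be the code of Lemma 7(b) for a type $P'$ within $1/n$ of $P$ in each coordinate. Then
$$\ell(P',W)\le\ell(P,W)+O(\log n/n)\le n^{-2/5},$$
so $|V(P',W)-V(W)|\le\omega(n^{-2/5})$. Lemma 1 bounds the error probability by
$$\Phi_k(nI(P',W),nV(P',W))+O(\log n/\sqrt n).$$
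Now use the boundedness of $Q'$ and the estimate
$$\sup_u|Q(su)-Q(u)|=O(|s-1|)\quad\text{for }s\text{ near }1.\tag{14}$$
This proves (7).

**Proof of (8).** Define
$$u=\frac{nC(W)-J_k}{\sqrt{nV(W)}},\qquad\lambda=\frac{n\,\ell(\hat P,W)}{\sqrt{nV(W)}}.$$
In the stated window, $\mathbb Eu^2=O(1)$. Condition on the source and the common randomness, which fixes $u$ and $\hat P$.

If $\ell(\hat P,W)\le n^{-2/5}$, the Berry–Esseen theorem and (14) show that the event in Lemma 7(a) has conditional probability at least $Q(u-\lambda)-O(\xi_n)$.

If $\ell(\hat P,W)>n^{-2/5}$, then $\lambda\ge cn^{1/10}$. By Chebyshev's inequality, the conditional probability is $1-O(n^{-1/5})$ unless $u>cn^{1/10}/2$. That exception has probability $O(n^{-1/5})$.

Combining the two cases,
$$P_e(U,W^n)\ge\mathbb EQ(u-\lambda)-O(\xi_n).$$
Lemma 1, applied to a Gaussian sum, gives $\mathbb EQ(u)=\Phi_k(W)+O(n^{-1/2})$.

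The event $\mathcal E=\{|J_k-kR|\le\sqrt{2kV_d}\}$ has probability at least $1/2$, and $u$ is bounded on it. There we have $Q(u-\lambda)-Q(u)\ge c\min\{1,\lambda\}$. Let $\mu$ be the conditional law of $\hat P$ given $\mathcal E$. Then
$$P_e(U,W^n)\ge\Phi_k(W)+c\int\min\{1,\sqrt n\,\ell(P,W)\}\,\mu(dP)-O(\xi_n).\tag{15}$$
The measure $\mu$ does not depend on $W$.

The centerpoint theorem [19] states that a probability measure on $\mathbb R^{A-1}$ has a point such that every closed half-space containing it has mass at least $1/A$. Let $P_U$ be such a point for $\mu$. It lies in the convex hull of the support, so it is an input law.

Fix $W$, and consider the finitely many support points with $\ell(P,W)<\ell(P_U,W)$. By convexity of $\ell$, their convex hull does not contain $P_U$. Some closed half-space containing $P_U$ therefore misses all of them. Hence
$$\mu\{P:\ell(P,W)\ge\ell(P_U,W)\}\ge1/A.$$
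Substitution in (15) proves (8).

**Proof of (9).** For the lower bound, apply (7) with an optimal input. For the upper bound, (13) and the lower bound place $k^*$ in a window with fixed $B$, where (8) applies. ∎

## Appendix E: Proof of Theorem 3

Statement 2 clearly implies statement 1.

**Statement 1 implies statement 3.** For $W\in\mathcal W$, put $k(W)=k^*_{\mathcal U}(\epsilon|W^n)$. By (9), $k(W)=\kappa_\epsilon+o(\sqrt n)$ uniformly. Hence $\Phi_{k(W)}(W)=\epsilon+o(1)$. The code $U_{n,k(W)}$ has error probability at most $\epsilon$, so (8) gives
$$\sup_{W\in\mathcal W}\sqrt n\,\ell(P_{U_{n,k(W)}},W)\to0.\tag{16}$$

Fix $\eta\in(0,1)$. For small $\delta$, choose $n=\lceil(\eta/\delta)^2\rceil$, so that $\eta/\sqrt n\le\delta\le2\eta/\sqrt n$. By (16), each $W$ has loss at most $\delta$ under the input $P_{U_{n,k(W)}}$.

If $|C(W)-\theta|\le\delta$, then $|k(W)-n\theta/R|\le K\sqrt n$, with $K$ independent of $\theta$ and $\eta$. These channels therefore use at most $K\sqrt n$ different inputs. It follows that $\delta N(\delta)\le K\eta$ for all small $\delta$. Since $\eta$ is arbitrary, statement 3 holds.

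**Statement 3 implies statement 2.** For each fixed integer $b$, we have $b^2N(1/(b\sqrt n))=o(\sqrt n)$. Choose integers $b_n\to\infty$ slowly enough that, with $\delta_n=1/(b_n\sqrt n)$,
$$T_n:=b_n^2N(\delta_n)=o(\sqrt n).$$

Partition the values of $k$ into consecutive blocks of length $\lceil\sqrt n\rceil$. For a block beginning at $k_0$, cover the capacity interval
$$|C(W)-k_0R/n|\le b_n/\sqrt n\tag{17}$$
by $b_n^2$ intervals of radius $\delta_n$. Definition 4 supplies a list of $T_n$ inputs such that each channel satisfying (17) has loss at most $\delta_n$ under one of them. Let $P_{n,k}$ cycle through this list within the block, and take $U_{n,k}=U_{n,k}^{P_{n,k}}$.

Fix $\epsilon$ and $W$, and put $s_n=\sqrt n\,(1/b_n+\xi_n)^{1/2}=o(\sqrt n)$. The $2T_n$ integers immediately below $\kappa_\epsilon-s_n$ meet at most two blocks. They therefore include $T_n$ consecutive integers from a single block.

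That block begins within $O(\sqrt n)$ of $nC(W)/R$, so (17) holds for large $n$. One of these values of $k$ thus has $\ell(P_{n,k},W)\le\delta_n$. By (7),
$$P_e(U_{n,k},W^n)\le\epsilon-cs_n/\sqrt n+K(1/b_n+\xi_n)\le\epsilon$$
for large $n$, uniformly in $W$. Hence $k^*_{\mathcal U}\ge\kappa_\epsilon-s_n-2T_n-1$. Equation (9) completes the proof. ∎

## Appendix F: Proof of Theorem 4

**Lemma 8.** *Suppose every channel in a compact class has linearly independent rows and an optimal input $P_W$ of full support. Then the class is regular, and*
$$\ell(P,W)\ge c\|P-P_W\|^2,\qquad\xi_n=O(n^{-1/5}).$$

*Proof:* Linear independence makes $P_W$ unique and hence continuous in $W$. Its coordinates are therefore bounded away from zero. The first bound follows from (3), Pinsker's inequality and compactness.

For inputs $P,P'$ of full support,
$$\Big|\log\frac{P'W(y)}{PW(y)}\Big|\le\max_x\Big|\log\frac{P'(x)}{P(x)}\Big|.$$
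On any set of inputs bounded away from the boundary, the information density also has bounded conditional second moments. Thus $V(\cdot,W)$ is Lipschitz on that set, uniformly in $W$. The first bound now gives $\omega(\delta)=O(\sqrt\delta)$. ∎

**(a)** Put $b=\lceil n^{1/(A+1)}\rceil$. Let $P_{n,k}$ cycle through $\mathcal N_b$, and take $U_{n,k}=U^{P_{n,k}}_{n,k}$. By Lemma 5, the period is $O(n^\alpha)$. For every $W$, each period contains an input with $n\ell(P_{n,k},W)=O(n^\alpha)$.

Suppose $A\ge3$, so that $\alpha\ge1/2$. Lemma 7(b) and Chebyshev's inequality give $k^*_{\mathcal U}\ge nC(W)/R-O(n^\alpha)$ on $\mathcal D_\tau$. Compare this with (13).

Suppose $A=2$. A binary-input channel of positive capacity has linearly independent rows and a unique optimal input, which has full support. Hence $\mathcal D_\tau$ is compact and Lemma 8 applies. For the good value of $k$ in a period, (7) gives $P_e\le\Phi_k(W)+O(n^{-1/6})$. Therefore $k^*_{\mathcal U}\ge\kappa_\epsilon-O(n^{1/3})$. Equation (9) gives $k^*\le\kappa_\epsilon+O(n^{3/10})$, which proves (a).

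**(b)** We first construct channels whose capacity and optimal input vary independently. Use $A$ output letters, and let
$$W(x|x)=1-e_x,\qquad W(y|x)=\frac{e_x}{A-1}\quad(y\ne x),$$
with each $e_x$ small and positive. Parameterize these channels by the vector $h$ of row entropies. As $h_x\to0$, both $e_x$ and $de_x/dh_x$ tend to zero.

Following Muroga [20], define the row vectors
$$r(y)=\exp\big(-(W^{-1}h)_y\big),\qquad w=rW^{-1}.$$
For small $h$, the vector $w$ is positive. Put $Z=\sum_xw(x)=\sum_yr(y)$. The input $w/Z$ induces the output $r/Z$, and $D(W(\cdot|x)\|r/Z)=\log Z$ for every $x$. Hence $w=e^{C(W)}P_W$.

The Jacobian of $h\mapsto w$ tends to minus the identity as $h\to0$. The inverse function theorem therefore gives a smooth family $W_{\theta,P}$ with capacity $\theta>0$ and optimal input $P$. Here $(\theta,P)$ ranges over a compact box $\Omega$ of positive $A$-dimensional volume.

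These channels have positive dispersion. Indeed, all their entries on the $A$ output letters are positive, so zero dispersion would force every row to equal $q_W$. They lie in some $\mathcal D_\tau$, and Lemma 8 applies to them. Write $\kappa(\theta,P)$ for the corresponding value of $\kappa_\epsilon$. Then
$$k^*=\kappa(\theta,P)+O(n^{3/10}),\qquad\partial_\theta\kappa(\theta,P)=n/R+O(\sqrt n).\tag{18}$$

Fix a family and a small $\eta>0$. The constants below do not depend on $\eta$, although the required size of $n$ does. Suppose $W=W_{\theta,P}$ has penalty at most $\eta n^\alpha$, and put $k=k^*_{\mathcal U}(\epsilon|W^n)$. Since $\alpha\ge1/3$, (18) gives
$$|k-\kappa(\theta,P)|\le2\eta n^\alpha.\tag{19}$$

We claim that there are probability measures $\mu_{n,k}$, depending only on the code $U_{n,k}$, such that
$$\mu_{n,k}\{P':\ell(P',W)\le K\eta n^{\alpha-1}\}\ge(1-\epsilon)/2.\tag{20}$$

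- If $A\le3$, then (19) places $k$ in the window of Proposition 1 and gives $\Phi_k(W)\ge\epsilon-K\eta n^{\alpha-1/2}$. Also $\xi_n=o(n^{\alpha-1/2})$. For small $\eta$, inequality (8) gives $\ell(P_{U_{n,k}},W)\le K\eta n^{\alpha-1}$. Take $\mu_{n,k}$ to be the point mass at $P_{U_{n,k}}$.
- If $A\ge4$, then $\alpha>1/2$, so (19) gives $kR\ge nC(W)-3R\eta n^\alpha$. By Lemma 7(a) and Chebyshev's inequality, the probability of success together with $n\ell(\hat P,W)>4R\eta n^\alpha$ tends to zero. Success has probability at least $1-\epsilon$. Take $\mu_{n,k}$ to be the law of $\hat P$.

By Lemma 8, (20) implies that $\mu_{n,k}$ gives mass at least $(1-\epsilon)/2$ to the ball centered at $P$ of radius
$$r_n=K\sqrt{\eta n^{\alpha-1}}.$$
Let $\Omega_n$ be the measurable set of $(\theta,P)\in\Omega$ for which this ball condition and (19) both hold for some $k$. It contains every parameter with penalty at most $\eta n^\alpha$.

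For fixed $k$, Fubini's theorem and Markov's inequality show that the centers $P$ satisfying the ball condition have volume $O(r_n^{A-1})$. For each such $P$, (18) shows that the values of $\theta$ satisfying (19) have length $O(\eta n^{\alpha-1})$. Only $O(n)$ values of $k$ can occur. Consequently,
$$\operatorname{vol}(\Omega_n)\le Kn\cdot\eta n^{\alpha-1}\cdot(\eta n^{\alpha-1})^{(A-1)/2}=K\eta^{(A+1)/2},$$
where the equality uses $\alpha-1=-2/(A+1)$.

Choose $\eta$ so that this bound is at most $\operatorname{vol}(\Omega)/2$. For every large $n$, some channel then has penalty greater than $\eta n^\alpha$. By Fatou's lemma, $\liminf_n\Omega_n$ also has volume at most $\operatorname{vol}(\Omega)/2$. Every parameter outside that set gives a fixed channel whose penalty exceeds $\eta n^\alpha$ infinitely often. ∎
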